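\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\Gphi}{{}^{\varphi}\G}
\newcommand{\Aphi}{{}^{\varphi}\!\A}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\FEll}{{}^{\mathcal V}\!\mathcal{F}\mathrm{Ell}}
\newcommand{\Kgeo}{{}^{\mathcal V}\mathrm{K}^{\mathrm{geo}}_0}

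\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Reduction to Dirac operators on Lie manifolds]{A short proof of the reduction to Dirac operators on Lie manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohlen and Lescure proved that a fully elliptic operator $P$ on an integrated Lie manifold has the same $K$-theory class and the same Fredholm index as a tamed Dirac operator on the clutching space. We give a short proof of their theorem. It rests on one observation: as an operator between Hilbert modules, the clutching Dirac operator equals $P\oplus 1$ up to invertible factors and a compact term. The taming obtained in this way needs no auxiliary Dirac bundle.
\end{abstract}

\maketitle

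\begin{quote}
\footnotesize{{\sc R\'esum\'e.} D'apr\`es Bohlen et Lescure, un op\'erateur pleinement elliptique $P$ sur une vari\'et\'e de Lie int\'egr\'ee a m\^eme classe de $K$-th\'eorie et m\^eme indice qu'une perturbation r\'egularisante d'un op\'erateur de Dirac sur un fibr\'e en sph\`eres. Nous en donnons une preuve courte: entre modules hilbertiens, cet op\'erateur de Dirac co\"incide avec $P\oplus 1$ \`a des facteurs inversibles et \`a un terme compact pr\`es. Aucun fibr\'e de Dirac auxiliaire n'est n\'ecessaire.}
\end{quote}

\section{Introduction}

On a closed manifold $M$, Baum and Douglas \cite{BD} attach to an elliptic operator a twisted Dirac operator on the sphere bundle $S(TM\oplus\Rr)$ with the same index. The twisting bundle is obtained by clutching along the symbol. Baum and van Erp \cite{BvE} gave a direct proof of this reduction. On a Lie manifold the principal symbol determines neither the Fredholm property nor the index, and one has to allow smoothing perturbations of the Dirac operator, called tamings after Bunke \cite{Bu}.

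Bohlen and Lescure \cite{BL} established the reduction for all \emph{integrated Lie manifolds} $(M,\G)$. Here $M$ is a compact manifold with corners, and $\G\rightrightarrows M$ is an amenable Lie groupoid for which the interior $M_0$ is saturated and $\G|_{M_0}=M_0\times M_0$. The $b$-calculus and the calculi of manifolds with fibred corners fit into this framework. Let $\A$ be the Lie algebroid of $\G$ and $\varphi:\Sigma=S(\A\oplus\Rr)\to M$ the clutching space. Their main result \cite[Theorems 5.2 and 5.4]{BL} assigns to a fully elliptic operator $P$ on $M$ a tamed Dirac operator on $\Sigma$ whose class is pushed forward by $\varphi$ to that of $P$, and whose Fredholm index is that of $P$. We give a simpler proof of this result, cf.\ Theorem \ref{Thm:main}.

The proof in \cite{BL} starts from a Thom isomorphism for noncommutative tangent bundles (Theorem 3.8 there), which produces a class on $\Sigma$. Poincar\'e duality (Theorem 2.4) realizes this class by a fully elliptic operator. A Diracification theorem (Theorem 3.3) deforms that operator into $(D\oplus D')+R$, where $D$ is the clutching Dirac operator, $D'$ is an auxiliary Dirac operator and $R$ is smoothing. The indices are then compared by a fourth result (Theorem 3.7).

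We use none of these four theorems. By Morita equivalence, $D$ and $P$ can both be regarded as Fredholm operators over the $C^*$-algebra of the adiabatic groupoid $\G^{\ad}$. Over this algebra the index depends only on the principal symbol, so the two indices agree, by the same computation as on a closed manifold. An elementary lemma on Hilbert modules then gives, after order reduction,
\begin{equation}\label{eq:idea}
 D+\text{compact}=U\,(P\oplus 1)\,W\qquad\text{with $U$ and $W$ invertible.}
\end{equation}
The three assertions to be proved are three restrictions of \eqref{eq:idea}. Over the boundary it gives full ellipticity, over the interior it gives the equality of Fredholm indices, and over the noncommutative tangent bundle it gives the equality of classes. The conclusion is also a little sharper, since $D'$ does not appear.

The ingredients are known; our contribution is the factorization \eqref{eq:idea} and its use. The pushforward is due to Zenobi \cite{Z}. The symbol computation (Lemma \ref{Lem:symbol}) is common to our proof and that of \cite{BL}. It combines the rotation of \cite[Section 4]{BvE}, a descendant of Atiyah's trick \cite{A}, with the classical fact that the Bott class has index one \cite{AS,DLN}. The lemma on Hilbert modules (Lemma \ref{Lem:fredholm}) is a variant of results of Mingo \cite{Mi} and Exel \cite[3.15, 3.16]{E}, and is closely related to the $K_1$-injectivity of stable corona algebras \cite{GR}. We prove both lemmas. The principle that a vanishing $K$-theoretic index yields an invertible or Fredholm perturbation appears in \cite{MP,MN,CRL}, and recently in \cite{T}.

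\subsection*{Overview}
\begin{itemize}
\item Section \ref{Sec:prelim} defines the class $\pd[P]$ and the pushforward $\varphi^{\nc}_!$, and states the standard facts that we use.
\item Section \ref{Sec:factor} proves the factorization \eqref{eq:idea} and draws its consequences.
\item Section \ref{Sec:red} applies it to the clutching Dirac operator. In the notation of \cite{BL}, recalled there, the outcome is the commutativity of the triangle
\end{itemize}
\begin{equation}\label{eq:triangle}
\begin{tikzcd}[column sep=large]
\FEll(M) \arrow[d, "c"'] \arrow[dr, "\pd"] & \\
\Kgeo(M) \arrow[r, "\lambda"'] & K_0(C^*(\Tau M)).
\end{tikzcd}
\end{equation}

\section{Symbols and pushforward}\label{Sec:prelim}

We fix an integrated Lie manifold $(M,\G)$ and a euclidean metric on $\A$, which identifies $\A$ with $\A^*$. We assume that $M$ has positive dimension and that the bundles on which operators act have positive rank.\footnote{Nothing is lost. If $\dim M=0$, Theorem \ref{Thm:main} is a count of dimensions, with $B=0$. Positive rank is achieved by adding an identity operator to $P$, which changes neither its class nor its index.} Topological $K$-theory has compact supports.

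Operators between Hilbert $C$-modules are adjointable, and \emph{compact} is meant in the sense of Hilbert modules. An operator is \emph{Fredholm over $C$} if it is invertible modulo compact operators. It then has an index $\Ind\in K_0(C)=KK(\Cc,C)$, natural in $C$. We write
\[
 F\simeq F'\quad\text{if}\quad F=UF'W\ \text{ with $U,W$ invertible}.
\]
This relation preserves invertibility, the Fredholm property and the index.

\subsection*{Pseudodifferential operators}
Let $G$ be an amenable, longitudinally smooth groupoid with compact unit space. A vector bundle $E$ on the unit space defines a Hilbert $C^*(G)$-module $C^*(G,E)$. Let $\Psi_G(E_0,E_1)$ be the norm closure of the compactly supported pseudodifferential operators $C^*(G,E_0)\to C^*(G,E_1)$ of order $0$. We need the following basic properties \cite{LMN,V}.

The principal symbol $\sigma$ maps $\Psi_G(E_0,E_1)$ onto the continuous sections of $\mathrm{Hom}(E_0,E_1)$ over the cosphere bundle of the algebroid. Its kernel is the space of compact operators, in which the compactly supported smoothing operators are dense. In particular, elliptic operators are Fredholm over $C^*(G)$. If $G$ is a vector bundle, then $C^*(G)=C_0(G^*)$ and the index is the class of the symbol in $K^0(G^*)$.

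Let $Y$ be a closed saturated set of units. Restriction to $Y$ commutes with $\sigma$. On compact operators it is onto, and its kernel consists of the compact operators over the complement $Y^c$. This has two consequences.
\begin{enumerate}
\item[(a)] An element of $\Psi_{G|_Y}$ extends to an element of $\Psi_G$ having any prescribed extension of its symbol. (Quantize that symbol and correct by a compact operator.)
\item[(b)] If $F\in\Psi_G$ is elliptic and $F|_Y$ is invertible, then $F$ is Fredholm over $C^*(G|_Z)$ for every saturated $Z$ that is closed in $Y^c$. (By (a), extend $(F|_Y)^{-1}$ to a parametrix. The remainders vanish over $Y$.)
\end{enumerate}

An operator $P$ of order $m$ on a Lie groupoid is treated through its order reduction $\Lambda^{-m}P\in\Psi_G$, which has the same symbol on the cosphere bundle. Here $\Lambda=(1+\Delta)^{1/2}$ for a nonnegative Laplacian $\Delta$, and $\Lambda^{-1}$ is bounded with dense range \cite{V}. The notions below are defined for $P$ by applying them to $\Lambda^{-m}P$.

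\subsection*{The noncommutative tangent bundle}
An operator $P\in\Psi_\G$ is \emph{fully elliptic} if it is elliptic and $P|_{\partial M}$ is invertible. This is an open condition. It implies that $P$ is Fredholm in the representation of $C^*(\G)$ on $L^2(M_0)$, and we write $\ind P$ for the resulting integer.

The adiabatic groupoid and the noncommutative tangent bundle are
\[
 \G^{\ad}=\A\times\{0\}\cup\G\times(0,1]\rightrightarrows M\times[0,1]_t,\qquad
 \Tau M=\G^{\ad}|_{M\times\{0\}\,\cup\,\partial M\times[0,1)} .
\]
An \emph{adiabatic lift} of $P$ is an operator $\cP\in\Psi_{\G^{\ad}}$ with symbol $\sigma(P)$ for every $t$ and with $\cP|_{t=1}=P$. It exists by (a). If $P$ is fully elliptic, (b) allows us to set
\begin{equation}\label{eq:pd}
 \pd[P]=\Ind(\cP|_{\Tau M})\in K_0(C^*(\Tau M)).
\end{equation}
Linear interpolation of lifts shows that this class does not depend on the lift, and that it is constant along a segment of fully elliptic operators. Formula \eqref{eq:pd} is the description of the Poincar\'e duality map given in \cite[Section 3]{BL}. We take it as the definition, and we never need to know that $\pd$ is bijective.

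\subsection*{Morita equivalence}
Let $\varphi:\Sigma=S(\A\oplus\Rr)\to M$ be the projection, and let $\Gphi=\Sigma\times_M\G\times_M\Sigma$ be the pullback groupoid. Then $(\Sigma,\Gphi)$ is an integrated Lie manifold with interior $\Sigma_0=\varphi^{-1}(M_0)$. A connection splits its algebroid as $\Aphi=V\oplus\varphi^*\A$, where $V=\ker d\varphi$.

For a hermitian bundle $S\to\Sigma$, let $L^2_\varphi(S)$ be the module of continuous sections of the Hilbert bundle $(L^2(\Sigma_x,S))_{x\in M}$. If $G$ is $\G^{\ad}$ or one of its saturated restrictions, put
\[
 \M(S)=L^2_\varphi(S)\otimes_{C(M)}C^*(G).
\]
Then $\M(\Cc)$ is the imprimitivity bimodule between $C^*({}^\varphi G)$ and $C^*(G)$ \cite{MRW}, and tensoring with it takes $C^*({}^\varphi G,S)$ to $\M(S)$. The induced map on operators, $F\mapsto F^\flat=F\otimes1$, is bijective. It respects products, compactness and restrictions. The Morita isomorphism in $K$-theory is $\M_*:\Ind F\mapsto\Ind F^\flat$.

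A locally trivial bundle of separable infinite dimensional Hilbert spaces over a compact space is trivial \cite[\S10.8]{Di}. The fibres of $\varphi$ have positive dimension, so
\begin{equation}\label{eq:standard}
 \M(S)\cong\ell^2\otimes C^*(G).
\end{equation}

\subsection*{The pushforward}
The pushforward is defined by means of a deformation groupoid $\cL\rightrightarrows\Sigma\times[0,1]_t\times[0,1]_u$, see \cite[Section 2.2]{Z} and \cite[Section 3]{BL}. It is longitudinally smooth, and its pieces are
\begin{align*}
 \cL|_{u=0}&=(\Gphi)^{\ad}, & \cL|_{u>0}&={}^\varphi(\G^{\ad})\times(0,1]_u,\\
 \cL|_{t=0}&=\Tt(\Sigma/M)\times_M\A, & \cL|_{t>0}&=\Gphi\times(0,1]_t\times[0,1]_u .
\end{align*}
Here $\Tt(\Sigma/M)=V\times\{0\}\cup(\Sigma\times_M\Sigma)\times(0,1]_u$ is the fibrewise tangent groupoid. The square retracts onto the union of the sides $u=0$ and $t=1$. We may therefore identify the algebroid of $\cL$, as a vector bundle, with $\Aphi\times[0,1]^2$, in the canonical way over these two sides.

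Put $\cL^0=\cL|_{t=0}$, and let $\cL^{\nc}$ be the restriction of $\cL$ to $(\Sigma\times\{0\}\cup\partial\Sigma\times[0,1))\times[0,1]_u$. For both groupoids the kernel of $\ev_{u=0}$ is a cone, and the formula $\M_*\circ(\ev_{u=1})_*\circ(\ev_{u=0})_*^{-1}$ defines maps
\[
 \varphi^0_!:K^0(\Aphi^*)\to K^0(\A^*),\qquad
 \varphi^{\nc}_!:K_0(C^*(\Tau\Sigma))\to K_0(C^*(\Tau M)).
\]
By this definition, if $\F$ is Fredholm over $C^*(\cL^\bullet)$, with $\bullet=0$ or $\nc$, then
\begin{equation}\label{eq:push}
 \varphi^\bullet_!\big(\Ind(\F|_{u=0})\big)=\Ind\big((\F|_{u=1})^\flat\big).
\end{equation}

\section{From equal indices to equivalent operators}\label{Sec:factor}

\subsection*{Fredholm operators on the standard module}

\begin{Lem}\label{Lem:fredholm}
Let $C$ be a separable $C^*$-algebra and $H=\ell^2\otimes C$. Let $F$ be a Fredholm operator on $H$, and let $F'$ be a Fredholm operator between countably generated Hilbert $C$-modules. If $\Ind F=\Ind F'$, then $F+K\simeq F'\oplus1_H$ for some compact operator $K$.
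\end{Lem}

\begin{proof}
We first show that $F\simeq F\oplus 1_H$. Let $Q$ be a parametrix of $F$. Since $1-QF$ is compact, a high power $J$ of the unilateral shift of $H$ satisfies $\|(1-QF)J\|<1$. Then $J^*QFJ$ is invertible, so $LFJ=1$ for some operator $L$. The idempotents $JLF$ and $FJL$ give decompositions, not necessarily orthogonal,
\[
 H=\ker(LF)\oplus JH,\qquad H=\ker L\oplus FJH .
\]
The operator $F$ is diagonal with respect to them, and it maps $JH\cong H$ isomorphically onto $FJH$. Hence $F\simeq F_0\oplus1_H$ for some $F_0$, and the claim follows from $H\cong H\oplus H$.

By Kasparov's stabilization theorem \cite[\S13.6]{Bl}, we may regard $F'\oplus1_H$ as an operator on $H$. Let $\cQ$ be the algebra of operators on $H$ modulo compact ones. The index is an isomorphism $K_1(\cQ)\to K_0(C)$ \cite[\S12.2]{Bl}. So for some $N$, the images of $F\oplus1_{H^N}$ and $F'\oplus1_{H^{N+1}}$ in $GL_{N+1}(\cQ)$ differ by a factor in the identity component. This factor is a product of exponentials, so it lifts to an invertible operator. Thus a compact perturbation of $F\oplus1_{H^N}\simeq F$ is equivalent to $F'\oplus 1_{H^{N+1}}\simeq F'\oplus1_H$.
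\end{proof}

\subsection*{Transfer to the clutching space}

\begin{Prop}\label{Prop:transfer}
Let $P\in\Psi_\G(E_0,E_1)$ be fully elliptic. Let $a$ be an elliptic symbol on $\Aphi^*$, acting between bundles $S_\pm\to\Sigma$, such that $\varphi^0_![a]=[\sigma(P)]$. Then there is a fully elliptic $T\in\Psi_{\Gphi}(S_+,S_-)$ with symbol $a$ such that
\[
 T^\flat\simeq P\oplus1,\qquad \ind T=\ind P,\qquad \varphi^{\nc}_!(\pd[T])=\pd[P].
\]
\end{Prop}

\begin{proof}
Let $\cP$ be an adiabatic lift of $P$. Choose $\F\in\Psi_{\cL}(S_+,S_-)$ with symbol $a$ for every $(t,u)$. Both $(\F|_{u=1})^\flat$ and $\cP$ are Fredholm over $C=C^*(\G^{\ad})$. By \eqref{eq:push}, their restrictions to $t=0$ have indices $\varphi^0_![a]$ and $[\sigma(P)]$, which are equal. The kernel of $\ev_{t=0}$ on $C$ is a cone, so $\ev_{t=0}$ is injective on $K_0(C)$ and the two operators have the same index. By \eqref{eq:standard}, Lemma \ref{Lem:fredholm} applies. We extend the resulting compact operator from the side $u=1$ to $\cL$ and add it to $\F$, so that
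\begin{equation}\label{eq:factor}
 (\F|_{u=1})^\flat\simeq\cP\oplus1_H .
\end{equation}

Put $T=\F|_{t=u=1}$. The operators $k_u=T-\F|_{(1,u)}$ form a continuous path of compact operators with $k_1=0$. We add to $\F$ the compact operator $(t,u)\mapsto t\,k_u$. This leaves \eqref{eq:factor} unchanged, and now $\F|_{(1,u)}=T$ for all $u$. In particular, $\F|_{u=0}$ is an adiabatic lift of $T$.

It remains to restrict \eqref{eq:factor}. At $t=1$ it reads $T^\flat\simeq P\oplus1$. Over $\partial M$, this shows that $T|_{\partial\Sigma}$ is invertible, so $T$ is fully elliptic. In the representation on $L^2(M_0)$, the module $\M(S_\pm)$ becomes $L^2(\Sigma_0,S_\pm)$ and $T^\flat$ becomes $T$ acting on $\Sigma_0$. Hence $\ind T=\ind P$.

Finally, $\F$ is invertible over $\partial\Sigma\times\{1\}\times[0,1]_u$, so it is Fredholm over $C^*(\cL^{\nc})$ by (b). From \eqref{eq:push} and the restriction of \eqref{eq:factor} to $\Tau M$ we get
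\[
 \varphi^{\nc}_!(\pd[T])=\Ind\big((\cP\oplus1_H)|_{\Tau M}\big)=\pd[P].\qedhere
\]
\end{proof}

\section{Reduction to tamed Dirac operators}\label{Sec:red}

\subsection*{The clutching Dirac operator}
Let $\epsilon$ be the parity operator of $\bigwedge(\A\otimes\Cc)$. For $z\in\A\otimes\Cc$ and $s\in\Rr$, set
\[
 \cl(z)=(z\wedge\cdot)+(z\wedge\cdot)^*,\qquad \cl(z,s)=\cl(z)+s\epsilon,
\]
so that $\cl(z,s)^2=|z|^2+s^2$. At a point $w\in\Sigma$, the map $(\eta,\xi)\mapsto\eta+i\xi$ identifies the fibre of $\Aphi=V\oplus\varphi^*\A$ with the real orthogonal complement of $w$ in $(\A\otimes\Cc)\oplus\Rr$. Hence $\varphi^*\bigwedge(\A\otimes\Cc)$, graded at $w$ by $\cl(w)$, is a spinor bundle for $\Aphi$. This is the $\mathrm{Spin}^c$ structure used in \cite{BvE,BL}. Its Dirac operator $D_\Sigma$ has symbol $\cl(\eta+i\xi)$, whose class we call $\tau\in K^0(\Aphi^*)$.

Let $\sigma$ be an elliptic symbol on $\A^*$ acting from $E_0$ to $E_1$. The clutched bundle $E_\sigma\to\Sigma$ is $\varphi^*E_0$ on the upper hemisphere and $\varphi^*E_1$ on the lower one, glued by $\sigma$ along the equator.

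\begin{Def}
The \emph{clutching Dirac operator} of $\sigma$ is
\[
 D=(D_\Sigma\otimes E_\sigma)\oplus(D_\Sigma^{\mathrm{op}}\otimes\varphi^*E_1),
\]
where op reverses the grading and the sign. It acts on a graded bundle $S=S_+\oplus S_-$, and $D_+$ denotes its part from $S_+$ to $S_-$.
\end{Def}

To push its symbol forward we use the fact that the Bott class has index one, in the following form \cite[Section 6]{DLN}. Let $N\to X$ be a euclidean vector bundle over a locally compact space. The fibrewise tangent groupoid $\Tt(N/X)$ defines, by the formula $\M_*\circ(\ev_{u=1})_*\circ(\ev_{u=0})_*^{-1}$, a map $\Ind_{N/X}:K^0(N\oplus N^*)\to K^0(X)$. With $(v,\eta)$ the variable in $N\oplus N^*$, one has
\begin{equation}\label{eq:bott}
 \Ind_{N/X}\big(y\cdot[\cl(v+i\eta)]\big)=y\qquad\text{for all } y\in K^0(X).
\end{equation}
The signs are those for which $\partial/\partial v$ has symbol $i\eta$. Then $\cl(v+i\eta)$ quantizes to $d+d^*+\cl(v)$, whose kernel is spanned by the Gaussian in degree $0$.

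\begin{Lem}\label{Lem:symbol}
We have $\varphi^0_![\sigma(D_+)]=[\sigma]$ in $K^0(\A^*)$.
\end{Lem}

\begin{proof}
Embed $\A$ in $\Sigma$ as the open upper hemisphere, by $v\mapsto(v,1)/\sqrt{1+|v|^2}$. The part of $\Aphi^*$ above it becomes $\A\oplus\A\oplus\A$, with variables $(v,\eta,\xi)$. By construction, $[E_\sigma]-[\varphi^*E_1]$ is the extension by zero of $[\sigma]\in K^0(\A)$. So $[\sigma(D_+)]=([E_\sigma]-[\varphi^*E_1])\cdot\tau$ is the extension by zero of $[\sigma(v)]\cdot\tau$. Contracting $v$ to $0$ in the second factor gives the first of the equalities
\[
 [\sigma(v)]\cdot\tau=[\sigma(v)]\cdot[\cl(\eta+i\xi)]=[\sigma(\xi)]\cdot[\cl(v+i\eta)]
 \quad\text{in } K^0(\A\oplus\A\oplus\A).
\]
The second holds because a cyclic permutation of the three summands belongs to the connected group $SO(3)$.

Let $X=\A^*$, with variable $\xi$, and let $N$ be the pullback of $\A$ to $X$. Fourier transformation along $\A$ identifies $C^*(\cL^0)$ with the $C^*$-algebra of the fibrewise tangent groupoid of $\Sigma\times_MX\to X$. This groupoid contains $\Tt(N/X)$ as an open subgroupoid. The inclusion of $C^*$-algebras is extension by zero at $u=0$, and at $u=1$ it is a corner embedding, compatible with the Morita isomorphisms onto $K^0(X)$. Therefore, by \eqref{eq:bott},
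\[
 \varphi^0_![\sigma(D_+)]=\Ind_{N/X}\big([\sigma(\xi)]\cdot[\cl(v+i\eta)]\big)=[\sigma].\qedhere
\]
\end{proof}

\subsection*{The reduction theorem}
We recall the terminology of \cite{BL}. A \emph{taming} of $D$ is a fully elliptic operator $B=(D\oplus D')+R$, where $D'$ is a Dirac operator with zero symbol class and $R$ is smoothing. If $B$ is odd and self-adjoint and acts on $S$, then $(\Sigma,\varphi,S,B)$ is a \emph{geometric cycle}. The groups $\FEll(M)$ and $\Kgeo(M)$ in \eqref{eq:triangle} consist of equivalence classes of fully elliptic operators and of geometric cycles, and the maps $\lambda$ and $c$ are given on representatives. The comparison map $\lambda$ sends $(\Sigma,\varphi,S,B)$ to $\varphi^{\nc}_!(\pd[B_+])$. The clutching map $c$ sends $P$ to the cycle of any taming of its clutching Dirac operator that satisfies \eqref{eq:main} below. The substance of \eqref{eq:triangle} is thus that such a taming exists.

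\begin{Thm}\label{Thm:main}
Let $P$ be a fully elliptic pseudodifferential operator on an integrated Lie manifold $(M,\G)$, and let $D$ be the clutching Dirac operator of $\sigma(P)$ on $(\Sigma,\Gphi)$. There is an odd, self-adjoint, compactly supported smoothing operator $R$ on $\Gphi$ such that $B=D+R$ is fully elliptic,
\begin{equation}\label{eq:main}
 \varphi^{\nc}_!(\pd[B_+])=\pd[P]\quad\text{in } K_0(C^*(\Tau M)),
\end{equation}
and $\ind B_+=\ind P$. In particular $\lambda\circ c=\pd$.
\end{Thm}

\begin{proof}
After order reduction, $P\in\Psi_\G$. By Lemma \ref{Lem:symbol}, Proposition \ref{Prop:transfer} applies to $a=\sigma(D_+)$. Let $T$ be the operator it provides. Then $T-\Lambda^{-1}D_+$ has zero symbol, so it is compact.

Since $\Lambda^{-1}$ has dense range, the operators $\Lambda^{-1}R_+$, with $R_+$ smoothing and compactly supported, are dense in the compact operators. Choose $R_+$ so that $\Lambda^{-1}(D_++R_+)$ lies in a ball of fully elliptic operators centred at $T$. Both $\pd$ and $\ind$ are constant on this ball. Hence
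\[
 R=\begin{pmatrix}0&R_+^*\\ R_+&0\end{pmatrix}
\]
has the required properties. The operator $B$ is a taming of $D$ with $D'=0$, the cycle $(\Sigma,\varphi,S,B)$ represents $c[P]$, and \eqref{eq:main} says that $\lambda$ maps it to $\pd[P]$.
\end{proof}

\begin{Rem}
We have proved that \eqref{eq:triangle} commutes on representatives, before any quotient is taken. That $\lambda$ and $c$ respect the equivalence relations is the subject of two separate results \cite[Theorems 4.12 and 5.3]{BL}. They serve to state the conclusion as a diagram of groups; we neither use them in the proof nor revisit them.
\end{Rem}

\end{document}
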